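\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\V}{\mathcal{V}}
\newcommand{\Ass}{(\mathrm{Ass}\text{-}K)^0}
\newcommand{\Rep}{(\mathrm{Rep}\text{-}R)^0}
\newcommand{\vp}{\varphi}


\begin{document}

\title[Automorphisms of two categories of free algebras]{On automorphisms of the categories of free associative algebras and free group representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Plotkin and Zhitomirski described the automorphisms of two categories: 1) finitely generated free associative algebras over an infinite field, and 2) finitely generated free representations of groups. Up to inner ones, they come from automorphisms of the coefficient ring and, in the first case, from reversal of words. We give short self-contained proofs of both results. Each rests on comparing words on the two sides of one associative law. The first proof works over any integral domain and the second over any nonzero commutative ring.
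\end{abstract}

\section{INTRODUCTION}

For a variety $\V$ and an infinite alphabet $X_0$, write $\Theta^0(\V)$ for the category of free $\V$-algebras on finite subsets of $X_0$, the empty subset included. An automorphism of this category is \emph{inner} if it is isomorphic to the identity functor. The remaining automorphisms matter in universal algebraic geometry, where they govern the difference between geometric and automorphic equivalence of algebras \cite{TsLin}.

Plotkin and Zhitomirski \cite{PZ}, continuing \cite{PZ0}, determined these automorphisms for associative algebras over an infinite field and for group representations. In the first case they normalize the automorphism on objects and on bases, bound the degrees of a new sum and a new product, and solve for the coefficients. Berzins \cite{Be} gave another proof. It starts from the classification of automorphisms in the commutative case and obtains homogeneity of the new operations from the action of scalars. Tsurkov \cite{TsLin} uses homogeneity in a similar way for nonassociative algebras. An approach through endomorphism semigroups appears in \cite{BBL}. For representations, the proof in \cite{PZ} begins with the prime ideals of an endomorphism monoid, and a many-sorted treatment is given in \cite{TsMany}.

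Our proofs need no normalization of objects or bases, no commutative classification, no supply of scalars and no study of endomorphism monoids. They go as follows.

1. An automorphism $\Phi$ that preserves the one-generated free algebras is conjugation by bijections $A\to\Phi(A)$. We pull the operations of $\Phi(A)$ back to $A$, where they are given by terms.

2. For associative algebras we find the new product first, without reference to sums or scalars. Counting letters in the associative law shows that it is $cxy$ or $cyx$. One distributive law then forces the new sum to be $x+y$.

3. For representations, the associative law of the new action determines the action and the new group product together. So we do not need to know in advance which words define a group law on a free group (see \cite{Ne}).

Step 1 is the method of \cite{PZ0,PZ}, with the direction of transport reversed. The corrections by affine maps and by group inversion used below are the central functions of \cite{PZ}. The degree count in Lemma~\ref{assoc} is a noncommutative form of a familiar argument, cf.\ \cite[Proposition 2]{MM}, and the coefficient comparison that ends it has counterparts in \cite{PZ} and \cite{Be}. Much earlier, Clark and Bergman \cite{CB} obtained the corresponding description for the category of all algebras over an integral domain, so we do not claim that generality as new. We cite \cite{CB} and \cite{Ne} from memory, and have not compared the computations of \cite{CB} with ours.

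The results are Theorem~\ref{thmAss}, which contains Theorems 4 and 5 of \cite{PZ}, and Theorem~\ref{thmRep}, which contains Theorems 7 and 8 of \cite{PZ}. In the latter we drop two assumptions made there: that the ring has no zero divisors, and that $\Phi$ preserves the regular representation. No result of the papers above is used in the proofs.

\section{Basic results}

\subsection{Objects}
Algebras may have several sorts, and maps between them are understood to respect sorts. Let $\Phi$ be an automorphism of $\Theta^0(\V)$. The free algebra on the empty set is initial, and coproducts are formed by taking disjoint unions of bases. Call an object \emph{indecomposable} if it is neither initial nor a coproduct of two non-initial objects. This property is categorical, so $\Phi$ preserves it.

\subsection{Main functions}
We borrow a term from \cite{PZ}, in a slightly wider sense.

\begin{defn}
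A \emph{main function} of $\Phi$ is any family of bijections $s_A:A\to\Phi(A)$ such that
\begin{equation}\label{nat}
s_B\circ\nu=\Phi(\nu)\circ s_A\qquad\text{for every morphism }\nu:A\to B .
\end{equation}
\end{defn}

\begin{lem}\label{exists}
If $\Phi(P)\cong P$ for every free algebra $P$ on one generator, then $\Phi$ has a main function.
\end{lem}

\begin{proof}
For each sort take such a $P$, with generator $x$ of that sort, and choose a free generator $t$ of $\Phi(P)$ of the same sort. For $a\in A$ of this sort let $\alpha_a:P\to A$ send $x$ to $a$. Define $s_A$ as the composite of the three bijections
\[
a\mapsto\alpha_a\mapsto\Phi(\alpha_a)\mapsto\Phi(\alpha_a)(t).
\]
Then \eqref{nat} follows from $\alpha_{\nu(a)}=\nu\circ\alpha_a$.
\end{proof}

A main function also gives factorizations of $\Phi$. Suppose that $\Gamma$ is an automorphism which fixes the objects and acts by $\Gamma(\nu)=\theta_B\circ\nu\circ\theta_A^{-1}$, for some permutations $\theta_A$. By \eqref{nat}, $\Gamma^{-1}\circ\Phi$ is conjugation by the maps $\theta_{\Phi(A)}^{-1}\circ s_A$. Hence:
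\begin{equation}\label{factor}
\begin{gathered}
\text{if all the maps $\theta_{\Phi(A)}^{-1}\circ s_A$ are isomorphisms,}\\
\text{then $\Phi=\Gamma\circ\Psi$ with $\Psi$ inner.}
\end{gathered}
\end{equation}

\subsection{Derived operations}
Given a main function, let $A^*$ be the algebra on the underlying set of $A$ for which $s_A:A^*\to\Phi(A)$ is an isomorphism. In particular $A^*\in\V$. Write $\omega^*$ for the operation of $A^*$ with symbol $\omega$.

\begin{lem}\label{terms}
Let $\omega$ have arity $n\ge0$, and put $w=\omega^*(x_1,\dots,x_n)$, computed in the free algebra on $x_1,\dots,x_n$. Then $\omega^*(a_1,\dots,a_n)=w(a_1,\dots,a_n)$ in every object $A$, where the term $w$ is evaluated by the original operations.
\end{lem}

\begin{proof}
Every morphism $\nu$ preserves $\omega^*$, because $\nu=s_B^{-1}\circ\Phi(\nu)\circ s_A$. Apply this to the morphism $x_i\mapsto a_i$.
\end{proof}

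For $n=0$ the lemma says that each constant of $A^*$ is the image of a fixed element of the initial algebra.

\section{Associative algebras}

Let $K$ be a commutative integral domain, for instance any field. The objects of $\Ass$ are the free unital associative algebras $K\langle X\rangle$, where $X\subset X_0$ is finite. They have no zero divisors. For such an algebra $A$ and an automorphism $\vp$ of $K$, let $\vp_A$ apply $\vp$ to all coefficients, and let $\eta_A$ be the linear map that reverses all words. Conjugation by these two families defines the \emph{standard} automorphism $\hat\vp$ and the \emph{mirror} automorphism $\Upsilon$ of $\Ass$.

\begin{lem}\label{assoc}
Let $m\in K\langle x,y\rangle$ be nonzero, with $m(x,0)=m(0,y)=0$ and
\begin{equation}\label{law}
m(m(x,y),z)=m(x,m(y,z)).
\end{equation}
Then $m=cxy$ or $m=cyx$ for some $c\in K$.
\end{lem}

\begin{proof}
Every word of $m$ contains both letters. Let $d\ge1$ be the degree of $m$ in $x$, and let $q$ be the sum of its terms of degree $d$ in $x$. The part of degree $d^2$ in $x$ on the left of \eqref{law} is $q(q(x,y),z)$.

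This part is not zero. Indeed, a word $x^{i_0}yx^{i_1}\cdots yx^{i_k}$ of $q$ contributes a nonzero multiple of $q^{i_0}zq^{i_1}\cdots zq^{i_k}\neq0$. In each word of this product, the letters $z$ separate blocks containing exactly $di_0,\dots,di_k$ letters $x$. So contributions of different words of $q$ cannot cancel.

The right side of \eqref{law} has degree at most $d$ in $x$. Hence $d^2\le d$ and $d=1$. The polynomial $m(y,x)$ satisfies the same hypotheses, so $m$ also has degree $1$ in $y$. Thus $m=axy+byx$. The word $yxz$ has coefficient $ab$ on the left of \eqref{law} and does not occur on the right. Therefore $ab=0$.
\end{proof}

\begin{lem}\label{ring}
Every automorphism $\Phi$ of $\Ass$ has a main function consisting entirely of ring isomorphisms or entirely of ring anti-isomorphisms.
\end{lem}

\begin{proof}
The coproducts of two non-initial objects are the free algebras on at least two generators, and these are noncommutative. So $K[x]$ is the only indecomposable object up to isomorphism, and Lemma~\ref{exists} gives a main function $s$.

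By Lemma~\ref{terms}, the zero of $A^*$ is a scalar $o\in K$ independent of $A$. Translation by $o$ commutes with all morphisms. We may therefore replace $s_A$ by $u\mapsto s_A(u+o)$, after which the zero of $A^*$ is $0$. By the same lemma, the unit of $A^*$ is a scalar $e$, and its sum and product are given by polynomials $p,m\in K\langle x,y\rangle$, all independent of $A$.

The ring axioms in $K\langle x,y,z\rangle^*$ give $m(x,e)=x$ and the hypotheses of Lemma~\ref{assoc}. So $m=cxy$ or $m=cyx$, with $ce=1$. In either case one of the two distributive laws reads
\[
cz\,p(x,y)=p(czx,czy).
\]
On the right, distinct words of $p$ remain distinct, and a word of length $n$ acquires $n$ letters $z$. On the left, every word has exactly one $z$. Hence $p$ is a linear form. Since $p(x,0)=x$ and $p(0,y)=y$, we get $p=x+y$.

Now put $\tau_A(u)=s_A(eu)$. As $e$ is an invertible scalar, $\tau$ is a main function. Each $\tau_A$ is additive, and $\tau_A(u)\tau_A(v)=s_A(m(eu,ev))$. This equals $\tau_A(uv)$ if $m=cxy$, and $\tau_A(vu)$ if $m=cyx$.
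\end{proof}

\begin{thm}\label{thmAss}
Let $K$ be an integral domain. Every automorphism of $\Ass$ has the form
\[
\Phi=\hat\vp\circ\Psi\qquad\text{or}\qquad\Phi=\Upsilon\circ\hat\vp\circ\Psi,
\]
where $\vp$ is an automorphism of $K$ and $\Psi$ is inner. That is, $\Phi$ is semi-inner, or is a semi-inner automorphism followed by the mirror.
\end{thm}

\begin{proof}
Take a main function $\tau$ as in Lemma~\ref{ring}. Since $\Phi$ fixes the initial object $K$, the map $\vp=\tau_K$ is an automorphism of the ring $K$. Condition \eqref{nat} for the morphism $K\to A$ shows that $\tau_A$ acts on scalars as $\vp$. Put $\theta_A=\vp_A$ in the case of isomorphisms, and $\theta_A=\eta_A\circ\vp_A$ in the other case. Then $\theta_{\Phi(A)}^{-1}\circ\tau_A$ is a ring isomorphism fixing the scalars, and \eqref{factor} applies.
\end{proof}

\section{Group representations}

\subsection{Definitions}
Let $R$ be a commutative ring with $1\neq0$. A representation is a two-sorted algebra consisting of an $R$-module and a group that acts linearly on it from the right. The free representation on $(Y,X)$ is $(W,F)$, where $F$ is the free group on $X$ and $W$ is the free $R$-module with basis $\{yg: y\in Y,\ g\in F\}$. The objects of $\Rep$ are these representations, with $Y$ and $X$ finite, possibly empty, subsets of two fixed infinite alphabets.

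For an automorphism $\vp$ of $R$ and an object $A=(W,F)$, let $\vp_A$ fix $F$ and apply $\vp$ to the coordinates of vectors. Conjugation by this family is the \emph{standard} automorphism $\hat\vp$ of $\Rep$.

Up to isomorphism there are two objects with one generator, $M=(Ry,1)$ and $Z=(0,\langle x\rangle)$. Their coproduct is the regular representation $C=(yR[x^{\pm1}],\langle x\rangle)$. Fix an automorphism $\Phi$ of $\Rep$.

\subsection{Invariance of the one-generated objects}

\begin{lem}\label{MZ}
$\Phi(M)\cong M$ and $\Phi(Z)\cong Z$.
\end{lem}

\begin{proof}
The numbers $|X|$ and $|Y|$ are isomorphism invariants: they are the ranks of $F/[F,F]$ and of the free $R$-module of coinvariants of $W$. They add under coproducts. So $M$ and $Z$ are the only indecomposable objects up to isomorphism, and $\Phi$ either preserves or interchanges their classes. Every morphism $Z\to C$ factors through the coprojection of $Z$. The morphism $M\to C$ given by $y\mapsto yx$ does not factor through the coprojection of $M$. This rules out an interchange.
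\end{proof}

\subsection{Derived operations}
By Lemmas~\ref{exists} and~\ref{MZ}, $\Phi$ has a main function $s$. The initial object is $(0,1)$, so by Lemma~\ref{terms} the zero vector and the group unit of $A^*$ are $0$ and $1$. By the same lemma, the sum, scalar multiplication, group product and action of $A^*$ have the form
\[
u\oplus v=\alpha u+\beta v,\qquad \lambda*u=\psi(\lambda)u,\qquad
g\odot h=w(g,h),\qquad u\bullet g=uf(g).
\]
Here $\alpha,\beta,\psi(\lambda)\in R$, $w$ is a group word in $x_1,x_2$, and $f=\sum_k c_kx^k\in R[x^{\pm1}]$. None of these depends on $A$.

From $u\oplus0=u=0\oplus u$ we get $\alpha=\beta=1$. The module axioms in $M^*$ then say that $\psi$ is a ring endomorphism of $R$. Since $M^*\cong M$, the module of $M^*$ is freely generated by some vector $by$. This means that $\lambda\mapsto\psi(\lambda)b$ is a bijection of $R$. So $b$ is invertible and $\psi$ is an automorphism.

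\begin{lem}\label{action}
Either $f=x$ and $w=x_1x_2$, or $f=x^{-1}$ and $w=x_2x_1$.
\end{lem}

\begin{proof}
The laws $y\bullet1=y$ and $(y\bullet x_1)\bullet x_2=y\bullet(x_1\odot x_2)$ give $\sum_k c_k=1$ and
\[
\sum_{i,j}c_ic_j\,x_1^ix_2^j=\sum_kc_k\,w^k .
\]
Since $w(x_1,1)=x_1$ and $w(1,x_2)=x_2$, the word $w^k$ has exponent sum $k$ in each letter. Sorting terms by their exponent sums, we obtain
\begin{equation}\label{coeff}
c_ic_j=0\quad(i\neq j),\qquad c_k^2\,x_1^kx_2^k=c_k\,w^k .
\end{equation}

In particular $c_0f=c_0$, so $x$ fixes the vector $c_0y$ in $C^*$. But $C^*\cong\Phi(C)$ is a free representation. In a free representation a group element other than $1$ permutes the basis without finite orbits, so it fixes no nonzero vector. Hence $c_0=0$.

Now let $c_k\neq0$, so that $k\ne0$. By \eqref{coeff}, $w^k=x_1^kx_2^k$. This word is cyclically reduced. Hence so is $w$, and $x_1^kx_2^k$ consists of $|k|$ consecutive copies of $w^{\pm1}$ without cancellation. Each copy involves both letters, while $x_1$ never follows $x_2$ in $x_1^kx_2^k$. Thus either $k=1$ and $w=x_1x_2$, or $k=-1$ and $w=x_2x_1$. These cases exclude each other, so only one coefficient of $f$ is nonzero, and it equals $1$.
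\end{proof}

\subsection{Conclusion}

\begin{thm}\label{thmRep}
Let $R$ be a commutative ring with $1\ne0$. Every automorphism $\Phi$ of $\Rep$ is semi-inner: $\Phi=\hat\vp\circ\Psi$, where $\vp$ is an automorphism of $R$ and $\Psi$ is inner.
\end{thm}

\begin{proof}
In the second case of Lemma~\ref{action}, replace $s_A$ on group elements by $g\mapsto s_A(g^{-1})$. Inversion commutes with all morphisms, so we still have a main function, and now $g\odot h=gh$ and $u\bullet g=ug$. In either case, then, $s_A$ preserves sums, group products and the action. It also satisfies $s_A(\lambda u)=\vp(\lambda)s_A(u)$, where $\vp=\psi^{-1}$. Hence $\vp_{\Phi(A)}^{-1}\circ s_A$ is an isomorphism of representations, and \eqref{factor} applies.
\end{proof}

\end{document}
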